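\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hoc}{\Gamma^{\mathrm{hoc}}}
\newcommand{\dpt}{\Gamma^{\mathrm{dp}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{Shabat polynomial slices are convex quadrilaterals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lyubich, Mazor and Mukherjee proved that the parameter spaces of Schwarz reflections arising from Shabat polynomials are topological quadrilaterals with real-analytic sides. We give a short proof that uses only classical function theory, with no surgery, quasiconformal deformation or rigidity theorem. The starting point is that the centers of the disks of univalence with a given boundary point form a convex set. We also find that the higher order cusp locus is a straight segment.
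\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Preamble}
A polynomial that is injective on a round disk maps it onto a quadrature domain, and reflection in the boundary circle descends to a dynamical system called the Schwarz reflection. Such systems can combine an anti-rational map with a reflection group \cite{LLMM,LMM1}. To describe a family of them, one first has to know on which disks the polynomial is injective.

For the cubic Chebyshev polynomial, this was settled by computation in \cite[\S 3.1]{LLMM}. Lyubich, Mazor and Mukherjee \cite{LMM2} then treated infinitely many families, indexed by plane trees. Their first main theorem says that each of these parameter spaces is a quadrilateral. The purpose of this paper is to give an elementary proof of that theorem.

\subsection{Shabat polynomial slices}
Let $f$ be a \emph{Shabat polynomial}: it has degree at least three and exactly two finite critical values $y_c,y_f$. The tree $f^{-1}([y_c,y_f])$ is the \emph{dessin} of $f$, and the valence of a vertex is the local degree of $f$ there. Our only assumption is that
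\begin{center}
\emph{a vertex $v_b\in f^{-1}(y_c)$ of valence two is adjacent to a vertex $v_w$ of valence one.}
\end{center}
The polynomial attached to a rooted tree $\mathcal T$ in \cite[\S 3]{LMM2} has this property, since its dessin is the mirror image of $\mathcal T$ with the edge from $v_b$ to $v_w$ added at the root.

For $a\in\C$, set $\Delta_a:=B(a,|a-v_b|)$ and $\Omega_a:=f(\Delta_a)$, and let $\eta_a$ be the reflection in $\partial\Delta_a$. If $f$ is injective on $\Delta_a$, then $\partial\Omega_a$ has a cusp at $y_c$, and the \emph{Schwarz reflection} of $\Omega_a$ is
$$\sigma_a:=f\circ\eta_a\circ(f|_{\Delta_a})^{-1}.$$
The critical points of $\sigma_a$ over $y_f$ are called \emph{free}. A \emph{double point} of $\partial\Omega_a$ is the common image of two distinct points of $\partial\Delta_a$. Following \cite{LMM2}, where the parameter space $S$ is denoted by $S_{\mathcal T}$, we define
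\begin{align*}
S&:=\{a:\ v_w\in\Delta_a,\ f|_{\overline{\Delta_a}}\text{ is injective}\},\\
\Gamma^\perp&:=\{a:\ v_w\in\partial\Delta_a,\ f|_{\overline{\Delta_a}}\text{ is injective}\},\\
\hoc&:=\{a\in S:\ \text{the cusp is of higher order, i.e., not of type }(3,2)\},\\
\dpt&:=\{a:\ v_w\in\Delta_a,\ f|_{\Delta_a}\text{ is injective},\ \partial\Omega_a\text{ has a double point}\}.
\end{align*}

\subsection{Main result}
Put $\kappa:=f'''(v_b)/(3f''(v_b))$.

\begin{thmx}\label{main}
The interior of $S$ is $S\setminus\hoc$. It is a non-empty bounded convex domain, and hence a Jordan domain. Its closure is $\overline S$, which is a topological quadrilateral with boundary $\Gamma^\perp\cup\overline{\dpt}\cup\hoc$. The four sides are real-analytic, and have the following description.
\begin{enumerate}[leftmargin=8mm]
\item $\Gamma^\perp$ is an open straight segment. For $a\in\Gamma^\perp$, the free critical points leave $\Omega_a$ in one step.
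\item $\hoc$ is a non-degenerate closed segment of the line $\re(\kappa(a-v_b))=1$.
\item $\dpt$ consists of two non-singular open real-analytic arcs. Their closures are disjoint, and join the ends of $\Gamma^\perp$ to the ends of $\hoc$. For $a\in\dpt$, the double point is unique and its branches have contact of order one.
\end{enumerate}
\end{thmx}

Here a closed arc is called real-analytic if it has an injective real-analytic parametrization near each of its points, including its endpoints.

This contains \cite[Theorem~A]{LMM2}. Convexity of $S$ and straightness of $\hoc$ are additions. The latter answers the question, left open in \cite[\S 4]{LMM2}, of whether $\hoc$ is smooth. We do not treat Theorems~B--D of that paper, which concern the escape and connectedness loci inside $S$.

\subsection{Comments on the proof and on earlier work}
In \cite{LMM2}, non-emptiness of $S$ comes from the straightening theory of \cite{LMM1}. A point of $\hoc$ is produced by David surgery. This point is spread into an arc by quasiconformal deformation, and conformal removability of limit sets is used to show that the arc is unique. Connectedness of $S$ rests on a further pullback argument.

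Our proof replaces these steps with three direct arguments.
\begin{itemize}[leftmargin=6mm]
\item The maximum principle shows that the univalence locus is convex (Proposition~\ref{convex}). This gives connectedness of $S$ and of $\hoc$ at once. We know of no earlier source for this observation.
\item Bieberbach's inequality gives a point of $S$ (Lemma~\ref{nonempty}).
\item A length--area estimate (Proposition~\ref{offcenter}) and the intermediate value theorem give a point of $\hoc$.
\end{itemize}

The dynamical step that remains, \S\ref{sing_sec}, follows the strategy of \cite[\S 4]{LMM2}: a double point or a degenerate singularity uses up the only free critical orbit. This principle goes back to Fatou, and was developed for quadrature domains in \cite{LM,RM}. We derive both cases from Liouville's theorem.

The nesting of the disks along rays, and the idea of telling the ends of $\Gamma^\perp$ apart by the position of $y_f$, also come from \cite[\S 4]{LMM2}. The cusp expansion \eqref{cusp} appears for the cubic in \cite[\S 3.1]{LLMM}. Our length--area estimate is modeled on the digon method for angular derivative inequalities of Cowen--Pommerenke type \cite{CP,PV,CDV}. No result of these papers is used in the proof.

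\section{Background and notation}

\subsection{Normalization}
After affine changes of coordinates, we may assume that $v_b=y_c=0$ and $y_f=1$. Then $f(z)=cz^2(1+\kappa z+\cdots)$ with $c\ne0$. In the coordinate $\zeta=1/z$, the map $f$ becomes $F(\zeta):=f(1/\zeta)$, and the disk $\Delta_a$ becomes the half-plane
$$H_a:=\{\zeta:\ \re(a\zeta)>1/2\}.$$
Every open half-plane whose closure misses $0$ is of this form. We set
\begin{align*}
U&:=\{a:\ f|_{\Delta_a}\text{ is injective}\}\ni 0, &
\bP&:=\{a:\ v_w\in\Delta_a\}=\{\re(a/v_w)>1/2\},\\
K&:=U\cap\overline{\bP}, &
\ell&:=\{a:\ \re(\kappa a)=1\},
\end{align*}
and let $D$ be the set of $a\in K$ for which $\partial\Omega_a$ has a double point. (If $\kappa=0$ then $\ell$ is empty; the proof will show that this does not happen.)

Along $\partial\Delta_a$, we have
\begin{equation}\label{cusp}
f\big(a(1-e^{it})\big)=-ca^2\big(t^2+i(1-\kappa a)t^3+O(t^4)\big),
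\end{equation}
so the cusp is of type $(3,2)$ if and only if $a\notin\ell$. Since $f$ is open, for $a\in U$ a point of $\Delta_a$ and a point of $\partial\Delta_a$ never have the same image. Therefore
\begin{equation}\label{dictionary}
S=(K\cap\bP)\setminus D,\quad \Gamma^\perp=(K\cap\partial\bP)\setminus D,\quad \hoc=S\cap\ell,\quad \dpt=D\cap\bP.
\end{equation}

\subsection{Local deck transformations}
If $z_1\neq z_2$ are regular points of $f$ with the same image, there is a conformal germ $\tau$ with $\tau(z_1)=z_2$ and $f\circ\tau=f$. For $z_1=z_2=0$, there is a unique such germ other than the identity, namely the involution $\tau(z)=-z-\kappa z^2+\cdots$. We call these germs \emph{deck germs}, and denote them by $\tau$ in every coordinate. In the coordinate $\zeta$, the involution is
\begin{equation}\label{tau}
\tau(\zeta)=-\zeta+\kappa+O(1/\zeta)\qquad(\zeta\to\infty).
\end{equation}

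\subsection{Three classical results}
\begin{itemize}[leftmargin=6mm]
\item \emph{Lindel\"of's maximum principle} \cite[Chapter~I]{GM}. If a bounded harmonic function on a bounded domain has $\liminf\ge m$ at all but finitely many boundary points, then it is at least $m$ everywhere.
\item \emph{Bieberbach's inequality} \cite[Theorem~2.2]{Dur}. If $u+a_2u^2+\cdots$ is univalent in the unit disk, then $|a_2|\le2$.
\item \emph{Fatou coordinates} \cite[\S 10]{Mil}. Let $R(t)=t+bt^{k+1}+\cdots$ with $b\ne0$, and let $u$ be an attracting direction, i.e., $bu^k<0$. Then there is a univalent map $\phi$ on a right half-plane with $\phi(w+1)=R(\phi(w))$. Moreover, for some $r>0$, we have $\phi(w)\sim ru\,w^{-1/k}$ as $w\to\infty$ in the sector $|\arg w|\le\pi/4$.
\end{itemize}

\section{The univalence locus is convex}

\begin{proposition}\label{convex}
The set $U$ is compact and convex, and $\re(\kappa a)\le1$ on $U$.
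\end{proposition}

\begin{proof}
Non-injectivity on $\Delta_a$ is an open condition on $a$, so $U$ is closed. If $U$ were unbounded, then $f$ would be injective on a half-plane, which is impossible in degree at least three. If $\re(\kappa a)>1$, then by \eqref{tau}, a large $\zeta$ with $\re(a\zeta)=\re(\kappa a)/2$ lies in $H_a$ together with $\tau(\zeta)$. So $a\notin U$.

Now let $a_0,a_1\in U$ and $a\in[a_0,a_1]$. If $0,a_0,a_1$ are collinear, then $\Delta_a$ lies in $\Delta_{a_0}$ or in $\Delta_{a_1}$, and $a\in U$. Otherwise, the lines $\partial H_{a_0}$, $\partial H_{a_1}$ and $\partial H_a$ pass through a common point $q$. After possibly exchanging $a_0$ and $a_1$, we can choose a branch $\theta$ of $\arg(\zeta-q)+\mathrm{const}$ so that
$$H_{a_0}=\{0<\theta<\pi\},\quad H_{a_1}=\{\beta<\theta<\beta+\pi\},\quad H_a=\{\alpha<\theta<\alpha+\pi\},$$
where $0\le\alpha\le\beta<\pi$.

Suppose that two distinct points of $H_a$ have the same image $y$. They cannot lie in the same $H_{a_j}$, so they are $g_0(y)$ and $g_1(y)$, where $g_j:=(F|_{H_{a_j}})^{-1}$. Let $V$ be the component of $\Omega_{a_0}\cap\Omega_{a_1}$ containing $y$. The set $\{g_0=g_1\}$ is open and closed in $V$, and hence is empty. So on $V$ we have $g_0\notin H_{a_1}$ and $g_1\notin H_{a_0}$; that is,
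$$\theta\circ g_0\le\beta\qquad\text{and}\qquad\theta\circ g_1\ge\pi.$$

Let $y^*\in\partial V$ be different from $F(q)$ and $F(\infty)$. If $y^*\notin\Omega_{a_0}$, then $\theta\circ g_0\to0$ at $y^*$. Otherwise $y^*\notin\Omega_{a_1}$, and $\theta\circ g_1\to\beta+\pi$ at $y^*$. In both cases, the bounded harmonic function $\theta\circ g_1-\theta\circ g_0$ has $\liminf\geq\pi$ at $y^*$. By Lindel\"of's principle, it is at least $\pi$ at $y$. This contradicts $g_0(y),g_1(y)\in H_a$.
\end{proof}

\begin{lemma}\label{nonempty}
$U\cap\bP\neq\emptyset$.
\end{lemma}

\begin{proof}
The algebraic function $f^{-1}(w^2)$ can branch only over $w=0,\pm1$. Consider the branch $h$ that maps $[0,1]$ onto the edge from $0$ to $v_w$. Since $f$ has local degree two at $0$ and one at $v_w$, this branch is holomorphic near $[0,1]$, with $h'(0)\neq0$. By the monodromy theorem, it extends to $\C\setminus(-\infty,-1]$.

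The map $h$ is univalent. Indeed, otherwise $h(w)=h(-w)$ for some $w\ne0,\pm1$. This common value is a regular point of $f$, so $h(w)=h(-w)$ identically, contrary to $h'(0)\ne0$.

The substitution $4/w=\xi-2+1/\xi$ identifies $\{|\xi|>1\}\cup\{\infty\}$ with the slit plane, and $w=1$ corresponds to $\xi_0=3+2\sqrt2$. Choose an affine map $A$ so that the univalent function $G(\xi):=A(1/h(w))$ has the form $\xi+O(1/\xi)$.

If $G$ omits a value $b$, then Bieberbach's inequality for $1/(G(1/u)-b)=u+bu^2+\cdots$ gives $|b|\le2$. Hence $\limsup|G(\xi)|\le2$ as $|\xi|\to1$, and the maximum principle for $\xi(G(\xi)-\xi)$ yields
$$|G(\xi)-\xi|\le3/|\xi|.$$

Consider the half-plane $H:=\{\zeta:\re A(\zeta)>5\}$. It lies in the image of $1/h$. Its closure misses $0$, because $G$ omits $A(0)$. So $H=H_a$ for some $a$. At points of $H$ we have $\re\xi>2$, and hence $\re w>0$. Thus $F=w^2$ is injective on $H$. Finally,
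$$\re G(\xi_0)\ge\xi_0-3/\xi_0=8\sqrt2-6>5,$$
so $1/v_w\in H$.
\end{proof}

\section{Cusps and double points}\label{sing_sec}

Throughout this section $a\in K$, and we drop the subscript $a$.

\subsection{Geometry of the boundary}

\begin{lemma}\label{geometry}
\begin{enumerate}[leftmargin=8mm]
\item The point $0$ is the only critical point of $f$ in $\overline\Delta$, and its only zero there.
\item A double point has exactly two preimages in $\overline\Delta$. The two branches of $\partial\Omega$ through it are tangent and oppositely oriented.
\item No deck germ maps an arc of $\partial\Delta$ into $\partial\Delta$. There are finitely many double points, and their pairs of preimages are unlinked in $\partial\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z\in\overline\Delta$ be a preimage of $y$ of local degree $m$. The part of $\Delta$ near $z$ covers an angle $2\pi m$ at $y$ if $z\in\Delta$, and an angle $\pi m$ if $z\in\partial\Delta$. By injectivity, these angles do not overlap, so they add up to at most $2\pi$. This gives (2). It also gives (1), because the point $0$ covers an angle $2\pi$ at $y=0$, and the regular point $v_w$ covers at least $\pi$ at $y=1$.

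Suppose that a deck germ $\tau$ maps an arc of $\partial\Delta$ into $\partial\Delta$. By (2), it reverses orientation. Take $x\neq0$ in this arc, and move it towards $\tau(x)$ within $\partial\Delta\setminus\{0\}$. No critical point is met, so $\tau$ continues analytically, and $\tau(x)$ moves along the circle towards $x$. The two points must collide, which contradicts local injectivity of $f$.

If there were infinitely many double points, their pairs of preimages would accumulate at the pair of a double point or at $(0,0)$. By the identity theorem, the corresponding deck germ would preserve the circle.

Finally, the chord joining the preimages of a double point is mapped to a Jordan curve. This curve separates the images of the two open arcs cut off by the chord. So the pairs are unlinked.
\end{proof}

\begin{lemma}\label{limits}
Let $a_n\to a\in K$, and let $z_n\ne z_n'$ be convergent sequences in $\overline{\Delta_{a_n}}$ with $f(z_n)=f(z_n')$. Then either the limits are the two preimages of a double point, or both limits are $0$ and $a\in\ell$. Consequently,
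$$K\cap\partial U=D\cup(K\cap\ell).$$
\end{lemma}

\begin{proof}
If the limits are distinct, they give a double point. If they coincide, the limit is a critical point, and hence is $0$. In that case $z_n'=\tau(z_n)$, and \eqref{tau} gives
$$1\le\re(a_n/z_n)+\re(a_n/z_n')\longrightarrow\re(\kappa a).$$
So $a\in\ell$ by Proposition~\ref{convex}. Applying this with $a_n\notin U$, we see that $K\cap\partial U\subset D\cup\ell$.

Conversely, let $r>1$. If $a\in D$, then $ra\notin U$ because $\overline{\Delta_a}\setminus\{0\}\subset\Delta_{ra}$. If $a\in\ell$, then $ra\notin U$ by Proposition~\ref{convex}.
\end{proof}

The \emph{singular points} of $\partial\Omega$ are the cusp and the double points. Let $z_1,z_2\in\partial\Delta$ be the preimages of a singular point, with $z_1=z_2=0$ for the cusp. Choose M\"obius coordinates centered at $z_1$ and at $z_2$ in which $\Delta$ is the upper half-plane $\HH$. The deck germ then reads
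$$\tau(t)=c_1t+c_2t^2+\cdots,\qquad c_1<0.$$
By Lemma~\ref{geometry}(3), there is a first non-real coefficient $c_{k+1}$. The number $k$ is the order of contact between $\partial\Delta$ and its image under $\tau$, so it does not depend on the coordinates. We call the singular point \emph{degenerate} if $k\ge2$.

At a double point, $k$ is the order of contact of the two branches. At the cusp, define $t$ by $a\zeta=1/2+i/t$. Then \eqref{tau} gives $c_2=i(\kappa a-1)$, so the cusp is degenerate exactly when $a\in\ell$.

\subsection{The free critical orbit}
Let $\cO:=\{1,\sigma(1),\sigma^{\circ2}(1),\dots\}$, where the orbit is stopped at its first point outside $\Omega$, if there is one. Thus $\cO$ has at most one point outside $\Omega$, and $\sigma(\cO\cap\Omega)\subset\cO$.

The set $f^{-1}(\Omega)\setminus\Delta$ is a union of components of $f^{-1}(\Omega)$, and $0\notin\Omega$. Hence $\sigma:\sigma^{-1}(\Omega)\to\Omega$ is a branched covering whose only possible critical value is $1$.

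\begin{proposition}\label{degenerate}
If some singular point is degenerate, then $\cO\subset\Omega$.
\end{proposition}

\begin{proof}
We use the coordinates above, in which $\eta$ is complex conjugation. Suppose that $t$ is small and lies in a closed subsector of $\HH$. Then $\tau(\bar t)\in\HH$, and $\sigma$ sends $f(t)$ to $f(\bar t)=f(\tau(\bar t))\in\Omega$. So $\sigma^{\circ2}(f(t))=f(R(t))$, where
$$R(t):=\tau^{-1}\big(\overline{\tau(\bar t)}\big)=t-\frac{2i\im c_{k+1}}{c_1}\,t^{k+1}+\cdots.$$
One of $e^{\pi i/(2k)}$ and $e^{3\pi i/(2k)}$ is an attracting direction of $R$, and both lie in $\HH$ since $k\ge2$.

Let $\phi$ be the corresponding inverse Fatou coordinate. Restrict it to a sector $V=\{|\arg(w-C)|<\varepsilon\}$, with $C$ large and $\varepsilon$ small. Then $\Phi:=f\circ\phi$ is a non-constant holomorphic map $V\to\Omega$ satisfying
$$\sigma^{\circ2}(\Phi(w))=\Phi(w+1).$$
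In particular, points of $\Phi(V)$ never leave $\Omega$.

Suppose that $\cO\not\subset\Omega$. Then $\cO$ is finite and disjoint from $\Phi(V)$. The map $\sigma^{\circ 2}$ is a holomorphic covering from a subset of $\Omega\setminus\cO$ onto $\Omega\setminus\cO$. By lifting, the functional equation extends $\Phi$ successively to $V-1,V-2,\dots$, with values in $\Omega\setminus\cO$. These sectors exhaust $\C$, and $\Omega$ is bounded. This contradicts Liouville's theorem.
\end{proof}

\begin{proposition}\label{double}
Let $a\in D$. Then the double point is unique. The two open arcs of $\partial\Delta$ from $0$ to its preimages are mapped to arcs $I_+,I_-$ whose closures bound a bounded component $X$ of $\C\setminus\overline\Omega$. Moreover, $\cO$ meets $X\cup I_+\cup I_-$.
\end{proposition}

\begin{proof}
\textbf{Step I: Inverse branches.}
Any Jordan curve in $\partial\Omega$ bounds a component $X$ of $\widehat\C\setminus\overline\Omega$, namely its side not containing $\Omega$. Suppose that $X$ is bounded. Then it contains no critical value of $f$. So every branch of $f^{-1}$ is defined on all of $X$, and it extends continuously to $\overline X$ because the fibers of $f$ are finite.

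Call an arc $I$ of $\partial X$ between consecutive singular points a \emph{side}. Each point of $I$ has a unique preimage in $\overline\Delta$, and this preimage is a regular point. By uniqueness of lifts, a branch that sends one point of $I$ to $\overline\Delta$ sends all of $I$ to $\partial\Delta$. There is such a branch, and we denote it by $g_I$.

\smallskip
\textbf{Step II: The bounded components are bigons.}
The two preimages of a double point bound a closed arc of $\partial\Delta\setminus\{0\}$. By Lemma~\ref{geometry}(3), any two of these arcs are nested or disjoint.

A minimal arc is mapped to a Jordan curve with a single side $I$. The component it bounds must contain $\infty$, since otherwise $g_I$ would send the double point to both ends of the arc. So there is just one minimal arc, and all the arcs are nested.

If there are $n$ double points, the rest of $\partial\Omega$ therefore consists of $n$ Jordan curves, each with two sides. They bound $n$ bounded components. Let $X$ be one of these, with sides $I_+$ and $I_-$. At a double point on $\partial X$, the lifts of $I_+$ and $I_-$ to $\partial\Delta$ end at different preimages. By continuity, no branch sends both sides to $\partial\Delta$. Hence
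\begin{equation}\label{outside}
g_{I_\pm}(X\cup I_\mp)\cap\overline\Delta=\emptyset.
\end{equation}

\textbf{Step III: Each bigon meets $\cO$.}
Suppose that $\cO$ misses $X\cup I_+\cup I_-$. Let $\Phi$ map the strip $\Sigma=\{0\le\im w\le1\}$ homeomorphically onto this set, conformally in the interior, with $\Phi(\R)=I_+$. We extend $\Phi$ by repeated reflection.

Assume that $\Phi$ has been extended to a closed horizontal strip $\Sigma'\supset\Sigma$, holomorphically in the interior, with $\Phi(\Sigma'\setminus\Sigma)\subset\Omega\setminus\cO$. Then $\Phi$ omits $0$ and $1$. So $g_{I_+}\circ\Phi$ extends from $\Sigma$ to a lift $\widetilde\Phi$ of $\Phi$ under $f$, defined on $\Sigma'\cap\{\im w\ge0\}$.

This lift sends $\R$ into $\partial\Delta$. For $0<\im w\le1$, it lies outside $\overline\Delta$ by \eqref{outside}. For $\im w>1$ it cannot meet $\partial\Delta$, since $\Phi(w)\in\Omega$, so it stays outside $\overline\Delta$. Thus the formula
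$$\Phi(w):=f\big(\eta(\widetilde\Phi(\bar w))\big)\qquad(\im w<0)$$
continues $\Phi$ across $\R$ to the mirror image of $\Sigma'\cap\{\im w\ge0\}$. The new values lie in $\Omega$. They avoid $\cO$, because $\sigma(\Phi(w))=\Phi(\bar w)\notin\cO$.

The same construction with $g_{I_-}$ reflects in the line $\im w=1$. Alternating the two reflections, we obtain a non-constant entire function with values in the bounded set $\Omega\cup\overline X$. This again contradicts Liouville's theorem.

The $n$ sets $X\cup I_+\cup I_-$ are disjoint and lie outside $\Omega$, and each of them meets $\cO$. Hence $n=1$.
\end{proof}

\begin{corollary}\label{exclusive}
The set $K\cap\ell$ is disjoint from $D$ and from $\partial\bP$. For $a\in D$, the double point has $k=1$.
\end{corollary}

\begin{proof}
If $a\in D$, then $\cO\not\subset\Omega$ by Proposition~\ref{double}. If $a\in K\cap\partial\bP$, then $1=f(v_w)\notin\Omega$. In both cases, no singular point is degenerate, by Proposition~\ref{degenerate}.
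\end{proof}

\section{The free critical value is off center}

For $a\in D$, let $\xi$ be the affine function of $\zeta$ that carries $H_a$ onto $\HH$ and the preimages of the double point to $\pm1$. Let $\omega(a)\in\overline\HH$ be the $\xi$-coordinate of $v_w$.

\begin{proposition}\label{offcenter}
For $a\in D\cap\bP$, we have $\re\omega(a)\ne0$.
\end{proposition}

\begin{proof}
Suppose that $\omega=\omega(a)$ lies on the positive imaginary axis. We work in the coordinate $\xi$, and still write $F$ for the map. Label the sides of $X$ so that $I_\pm=F(\pm(1,\infty))$.

\smallskip
\textbf{Step I: A univalent map of the slit half-plane.}
The domain $\HH':=\HH\setminus(0,\omega]$ is simply connected, and $F(\HH')$ contains no critical value. So the involution $\tau(\xi)=-\xi+O(1)$ continues from $\infty$ to $\HH'$, and also along the rays $\pm[1,\infty)$.

Since $F\circ\tau=F$, the map $\tau$ is injective on $\HH'$. Its image lies in $F^{-1}(\Omega)$, so it avoids $\R$ and lies in the lower half-plane. The image also omits a neighborhood of the pole of $F$, which is in the lower half-plane.

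The branch $g_{I_+}$ sends the cusp to $\infty$ and the double point to $1$. By \eqref{outside}, it sends $I_-$ off the real line. Hence $g_{I_+}\circ F=\tau$ on $(-\infty,-1)$, first near $\infty$ and then by continuation. So $\tau(-1)=1$, and likewise $\tau(1)=-1$. The germs of $\tau$ at $\pm1$ are thus mutually inverse deck germs.

It follows that $g:=-\tau$ is a univalent map $\HH'\to\HH$ that omits an open subset of $\HH$, and
$$g(\xi)=\xi+O(1)\ \text{ at }\infty,\qquad g(\pm1)=\pm1,\qquad g'(\pm1)=e^{\pm\lambda}\ \text{ for some }\lambda\in\R.$$
Moreover, $g(\xi)$ can approach $\{\pm1,\infty\}$ only when $\xi$ does. Indeed, $F\circ\tau=F$, and these three points are the only preimages of the singular points in the closed half-plane.

\smallskip
\textbf{Step II: Length and area.}
The function $W(\xi)=\log(\xi^2-1)$ maps $\HH$ injectively into the strip $\Pi=\{0<\im w<2\pi\}$. It maps the two open quadrants onto
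$$\Pi_+=\{0<\im w<\pi\}\qquad\text{and}\qquad\Pi_-=\{\pi<\im w<2\pi\}.$$
By our assumption on $\omega$, both quadrants lie in $\HH'$. So $\Psi:=W\circ g\circ W^{-1}$ is a univalent map $\Pi_+\cup\Pi_-\to\Pi$, and it omits a disk $B\subset\Pi$. By Step~I, $\re\Psi$ is bounded on bounded sets, and, uniformly in $\im w$,
\begin{align*}
\re\Psi(w)&=\re w+o(1)&&\text{as }\re w\to+\infty,\\
\re\Psi(w)&=\re w\pm\lambda+o(1)\ \text{ and }\ \Psi(w)\in\Pi_\pm&&\text{as }\re w\to-\infty\text{ in }\Pi_\pm.
\end{align*}

Let $Q_T:=\{w\in\Pi_+\cup\Pi_-:|\re w|<T\}$, which has area $4\pi T$, and let $T\to\infty$. Up to a null set, $\Psi(Q_T)$ is contained in
$$\bigcup_\pm\big\{w\in\Pi_\pm:\ -T\pm\lambda-o(1)<\re w<T+o(1)\big\}\setminus B.$$
So its area is at most $4\pi T-\operatorname{area}(B)+o(1)$.

On the other hand, integrating along horizontal lines gives
$$\iint_{Q_T}\re\Psi'=\pi(2T-\lambda)+\pi(2T+\lambda)+o(1)=4\pi T+o(1).$$
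Therefore
$$\operatorname{area}\Psi(Q_T)=\iint_{Q_T}|\Psi'|^2\ge\iint_{Q_T}(2\re\Psi'-1)=4\pi T+o(1),$$
a contradiction.
\end{proof}

\section{The parameter space is a quadrilateral}

\begin{proof}[Proof of Theorem~\ref{main}]
\textbf{Step I: The convex body.}
By Proposition~\ref{convex}, $K$ is compact and convex. Take $a\in U\cap\bP$ as in Lemma~\ref{nonempty}. For $r<1$ close to $1$, the parameter $ra$ lies in $U\cap\bP$, but in neither $D$ nor $\ell$. By Lemma~\ref{limits}, it is an interior point of $K$. So $K$ is the closure of a bounded convex domain.

Since $0\in U\setminus\overline\bP$, the line $\partial\bP$ cuts $U$ in a non-degenerate segment $J$. The relative interior of $J$ lies in $\Int U$, because $U$ has points on both sides of the line. Thus the Jordan curve $\partial K$ consists of $J$ and the closed arc $\Lambda:=K\cap\partial U$, which has the same endpoints.

By Lemma~\ref{limits} and Corollary~\ref{exclusive}, $\Lambda$ is the disjoint union of $D$ and $K\cap\ell$, and its endpoints lie in $D$. Now \eqref{dictionary} shows that
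\begin{itemize}[leftmargin=6mm]
\item $\Gamma^\perp$ is the relative interior of $J$;
\item $\hoc=K\cap\ell$, a closed convex subset of $\ell$;
\item $\dpt$ is $\Lambda\setminus\hoc$ with the two endpoints of $\Lambda$ removed;
\item $S$ is the disjoint union of $\Int K$ and $\hoc$, so $\Int S=\Int K$ and $\overline S=K$.
\end{itemize}
For $a\in\Gamma^\perp$, the free critical points are mapped to $1=f(v_w)\in\partial\Omega_a$. This proves assertion (1).

For $a\in D$, let $\zeta_1(a),\zeta_2(a)\in\partial H_a$ be the preimages of the unique double point, labeled so that $\im(a\zeta_1)>\im(a\zeta_2)$. By Lemma~\ref{limits} and Corollary~\ref{exclusive}, they depend continuously on $a\in D$, and both tend to $\infty$ as $a$ approaches $\hoc$. In particular, $\omega$ is continuous on $D$.

\smallskip
\textbf{Step II: $\hoc$ is non-empty.}
Let $a$ be an endpoint of $J$. Then $\omega(a)$ is real and $\cO=\{1\}$. By Proposition~\ref{double}, $1\in I_+\cup I_-$, which means that $|\omega(a)|>1$.

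In the coordinate $\xi$ of $a$, the half-planes of the other parameters in $J$ are obtained by rotating $\HH$ about $\omega(a)$ through angles in $(-\pi,\pi)$. If $\omega(a)>1$, every counterclockwise rotation produces a half-plane containing both $1$ and $-1$. So all of these rotations are clockwise. Similarly, if $\omega(a)<-1$, they are all counterclockwise. The half-planes of the two endpoints of $J$ are obtained from each other by opposite rotations. Hence $\omega$ has opposite signs at the two endpoints.

If $\hoc$ were empty, then $\Lambda=D$, and $\re\omega$ would vanish at an interior point of the arc $\Lambda$. This contradicts Proposition~\ref{offcenter}. So $\hoc$ is a point or a segment. It splits $D$ into two disjoint half-open arcs, each running from an endpoint of $J$ to $\hoc$.

\smallskip
\textbf{Step III: The arcs of $D$ are non-singular and real-analytic.}
Fix $a\in D$, and let $\tau$ be the deck germ from $\zeta_1(a)$ to $\zeta_2(a)$, in the coordinate $\zeta$. For all nearby $a'\in D$, we have $\zeta_2(a')=\tau(\zeta_1(a'))$. Also, $\tau'(\zeta_1(a'))$ is real, by Lemma~\ref{geometry}(2).

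After a rotation and a translation that make $\partial H_a$ the real line, the condition $k=1$ says that $\tau''(\zeta_1(a))\notin\R$. So near $\zeta_1(a)$, the set $\{\tau'\in\R\}$ is a non-singular real-analytic arc $s\mapsto\zeta(s)$, with $\zeta(0)=\zeta_1(a)$, that is transverse to $\partial H_a$.

Define $a(s)$ by the two independent real-linear equations
$$\re\big(a(s)\,\zeta(s)\big)=\re\big(a(s)\,\tau(\zeta(s))\big)=1/2.$$
This function is real-analytic, and its derivative at $0$ is non-zero by transversality. Its image contains a neighborhood of $a$ in the arc $\Lambda$. Hence $\Lambda$ is non-singular and real-analytic at $a$.

\smallskip
\textbf{Step IV: The corners on $\hoc$.}
Let $a\to a_0\in\hoc$ along one of the two arcs of $D$. Eventually $\zeta_2(a)=\tau(\zeta_1(a))$, where $\tau$ is now the involution \eqref{tau}. Since $\zeta_1+\zeta_2$ stays bounded, $\zeta_1(a)$ tends to $\infty$ in the direction $i/a_0$.

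The function $\tau'$ is holomorphic at $\infty$, with value $-1$ there. It is non-constant, since $\tau''(\zeta_1(a))\ne0$. So near $\infty$, the set $\{\tau'\in\R\}$ consists of finitely many real-analytic arcs that end at $\infty$ in distinct directions. By continuity, $\zeta_1(a)$ sweeps out a terminal piece of one of these arcs, $\gamma$, which depends only on $a_0$.

The point $\zeta_1(a)$ determines $a$, because $\partial H_a$ is the line through $\zeta_1(a)$ and $\tau(\zeta_1(a))$. Hence the two disjoint arcs of $D$ cannot end at the same point $a_0$. So $\hoc$ is a non-degenerate segment, which proves assertion (2), and the closures of the two arcs are disjoint.

Finally, return to the coordinate $z$, and parametrize $\gamma$ real-analytically as $z(s)$, $0\le s<\varepsilon$, with $z(0)=0$. For small $s>0$, the corresponding parameter is the center of the circle through $0$, $z(s)$ and $\tau(z(s))$. This center is a quotient of real-analytic functions of $s$, and it tends to $a_0$ as $s\to0$. So it is real-analytic at $s=0$ as well. Together with Step~III, Proposition~\ref{double} and Corollary~\ref{exclusive}, this proves assertion (3) and the real-analyticity of the closed sides.
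\end{proof}

\section{An explicit example}

When $\mathcal T$ is a star with $m\ge2$ edges, one may take $f(z)=z^m(m+1-mz)$. Here $v_b=1$, $v_w=1+1/m$ and $\kappa=2(m-1)/3$. By Theorem~\ref{main}, the two straight sides of $\overline S$ lie on the parallel lines
$$\re a=1+\frac1{2m}\qquad\text{and}\qquad\re a=1+\frac{3}{2(m-1)}.$$
For $m=2$, the substitution $u=2z-1$ turns $2-4f$ into the Chebyshev polynomial $u^3-3u$. The second line then becomes $\re a=4$, in agreement with \cite[\S 3.1]{LLMM}.

\end{document}
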